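\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\def\BC{\mathbb C}
\def\BN{\mathbb N}
\def\BR{\mathbb R}
\def\rd{\mathrm d}
\def\e{\mathrm e}
\def\ri{\mathrm i}
\def\rIm{\mathrm{Im}\,}
\def\supp{\mathrm{supp}\,}
\def\diam{\mathrm{diam}\,}
\def\Om{\Omega}
\def\om{\omega}
\def\al{\alpha}
\def\be{\beta}
\def\ve{\varepsilon}
\def\la{\lambda}
\def\f{\frac}
\def\nb{\nabla}
\def\ov{\overline}
\def\pa{\partial}
\def\wh{\widehat}
\def\tri{\triangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\bf Moving source profiles in time-fractional evolution equations: A short proof of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two uniqueness theorems of Liu, Hu and Yamamoto on the profiles of moving sources in evolution equations of order $\al\in(0,2]$ in time. We test the equation against a real exponential and apply Carlson's theorem in a half-plane. The same argument serves for fractional and integer orders, and it uses no fractional unique continuation and no observability inequality. It also gives slightly more. For straight orbits, two profiles are determined whenever $1/\al$ is not an integer, and this restriction is sharp. For a general orbit, a finite observation time suffices.
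\vskip 4.5mm
\noindent{\bf Keywords}\quad inverse moving source problem, time-fractional evolution equation, Carlson's theorem, uniqueness
\end{abstract}

\section{Introduction}

Let $\Om\subset\BR^d$ be a bounded domain with smooth boundary, and fix $0<\al\le2$ and $0<T<\infty$. We study the source term $F$ in
\begin{equation}\label{eq-IBVP}
\begin{cases}
(\pa_{0+}^\al-\tri)u=F & \mbox{in }\Om\times(0,T),\\
u=\pa_t^{\lceil\al\rceil-1}u=0 & \mbox{in }\Om\times\{0\},\\
u=0 & \mbox{on }\pa\Om\times(0,T),
\end{cases}
\end{equation}
where $\pa_{0+}^\al$ is the Caputo derivative. This family contains the heat equation ($\al=1$) and the wave equation ($\al=2$).

In the first problem, two sources travel with constant velocities $\bm p\ne\bm q$:
\begin{equation}\label{eq-F1}
F(\bm x,t)=f(\bm x-\bm p t)+g(\bm x-\bm q t).
\end{equation}
A single source corresponds to $g=0$.

\begin{prob}\label{prob-1}
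Given $\bm p$, $\bm q$ and a subdomain $\om\subset\Om$, do the values of $u$ in $\om\times(0,T)$ determine the profiles in \eqref{eq-F1}?
\end{prob}

In the second problem, one source follows a general orbit $\bm\rho$ with an intensity $h$ that is switched off after a finite time:
\begin{equation}\label{eq-F2}
F(\bm x,t)=f(\bm x-\bm\rho(t))h(t).
\end{equation}

\begin{prob}\label{prob-2}
Given $\bm\rho$ and $h$, do the lateral Cauchy data $(u,\pa_{\bm\nu}u)$ determine the profile in \eqref{eq-F2}?
\end{prob}

Both problems are linear, so we have to show that zero data force zero profiles.

Moving profiles were recovered for Maxwell's equations in \cite{HKLZ19}, and orbits for fractional equations in \cite{HLY20}. Problems \ref{prob-1} and \ref{prob-2} are those of Liu, Hu and Yamamoto \cite{LHY21}; see \cite{L21} for numerical schemes. Their main result \cite[Theorem 2.6]{LHY21} determines one profile in \eqref{eq-F1} for $\al\le1$ and two for $\al>1$. Its proof removes the source by transport operators, which calls for higher regularity of $u$ and for the identification of the initial values of several auxiliary functions. It then uses a different uniqueness theorem for each range of orders: those of \cite{JLLY17} for $\al<1$ and \cite{SS87} for $\al=1$, a spectral argument for $1<\al<2$, and an observability inequality \cite{Ko} for $\al=2$. Their second result \cite[Theorem 2.8]{LHY21} treats Problem \ref{prob-2} with data for all $t>0$, by means of Mittag-Leffler test functions and long-time asymptotics.

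We prove both results without differentiating the equation, apart from one classical case with $\al=1$. If the Cauchy data vanish, then $F$ is almost orthogonal to $\e^{\bm\xi\cdot\bm x-st}$ for $s=|\bm\xi|^{2/\al}$ large. Carlson's theorem turns this into an exact linear relation between the Laplace transforms of $f$ and $g$. Continuing the relation through a half-turn in the complex plane replaces $s$ by $\e^{2\pi\ri/\al}s$, and the two relations separate $f$ from $g$.

The ingredients have predecessors. For $\al=1$, our test function and its use on a finite time interval are those of Ikehata's enclosure method \cite{I07}. Li and Yamamoto \cite{LY19} and Li, Liu and Yamamoto \cite{LLY23} combined large-parameter estimates of Laplace transforms with the Phragm\'en--Lindel\"of principle to prove unique continuation for $0<\al<1$ in one dimension. These are the closest arguments known to us. Two values of the power $1/\al$ are used to separate two initial values in \cite[Lemma 2.4]{LHY21}; see also \cite{LSY23}. The factorization of the transform of \eqref{eq-F2} is taken from \cite{HKLZ19,LHY21}. What we add is a way to apply these ideas directly to the source, for all orders at once.

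Section \ref{sec-main} states three lemmas and the two theorems. The lemmas are proved in Section \ref{sec-lem}, and the theorems in Sections \ref{sec-1} and \ref{sec-2}. Section \ref{sec-end} ends the paper with a few comments.

\section{Preliminaries and main results}\label{sec-main}

For $\be>0$ we write
\[
J^\be y(t):=\f1{\Gamma(\be)}\int_0^t(t-\tau)^{\be-1}y(\tau)\,\rd\tau,
\]
and $J^0$ is the identity. These operators satisfy $J^\be J^\gamma=J^{\be+\gamma}$, so they are injective on $L^1(0,T)$. By Fubini's theorem,
\begin{equation}\label{eq-Lap}
\int_0^\infty\e^{-st}J^\al y\,\rd t=s^{-\al}\int_0^\infty\e^{-st}y\,\rd t,\quad y\in L^1(0,\infty),\ s>0.
\end{equation}
For $F\in L^1(0,T;L^2(\Om))$, we call $u$ a solution of \eqref{eq-IBVP} if
\begin{equation}\label{eq-sol}
u\in L^1(0,T;H^2(\Om)\cap H_0^1(\Om)),\qquad u=J^\al(\tri u+F).
\end{equation}

The solutions considered in \cite{LHY21} are of this kind. Indeed, there $F\in C^1([0,T];L^2(\Om))$, and $u$ is given by its expansion in Dirichlet eigenfunctions \cite{SY11}. The coefficient belonging to the eigenvalue $\la_n$ solves $u_n=J^\al(F_n-\la_nu_n)$, that is,
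\[
\la_nu_n(t)=F_n(t)-E_{\al,1}(-\la_nt^\al)F_n(0)-\int_0^tE_{\al,1}(-\la_n(t-\tau)^\al)F_n'(\tau)\,\rd\tau.
\]
The Mittag-Leffler function $E_{\al,1}$ is bounded on $(-\infty,0]$ (see \cite[Chapter 1]{P99}; it is a cosine if $\al=2$), so $u\in L^\infty(0,T;H^2(\Om)\cap H_0^1(\Om))$. From now on only \eqref{eq-sol} is used.

For a compactly supported $f\in L^2(\BR^d)$, set
\[
\wh f(\bm\zeta):=\int_{\BR^d}f(\bm x)\,\e^{\bm\zeta\cdot\bm x}\,\rd\bm x,\quad\bm\zeta\in\BC^d.
\]
This function is entire, and on $\ri\BR^d$ it is the Fourier transform. Hence $f=0$ as soon as $\wh f$ vanishes on a nonempty open subset of $\BR^d$. We also set
\[
\ell(\bm\xi):=\sup_{\bm x\in\Om}\bm\xi\cdot\bm x,\quad\bm\xi\in\BR^d,
\]
so that $\ell(\bm\theta)+\ell(-\bm\theta)\le\diam\Om$ for every unit vector $\bm\theta$. Powers of a point $z$ in the closed upper half-plane are defined by $0\le\arg z\le\pi$. The letter $C$ denotes constants independent of the variables $\bm\xi,s,r,z$.

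The first lemma contains the information that we draw from the equation.

\begin{lem}\label{lem-est}
Let $u$ solve \eqref{eq-IBVP} with $\pa_{\bm\nu}u=0$ on $\pa\Om\times(0,T)$. Then for $\bm\xi\in\BR^d$ with $|\bm\xi|\ge1$ and $s=|\bm\xi|^{2/\al}$,
\[
\left|\int_0^T\!\!\!\int_\Om F(\bm x,t)\,\e^{\bm\xi\cdot\bm x-st}\,\rd\bm x\rd t\right|\le Cs^\al\e^{\ell(\bm\xi)-sT}.
\]
\end{lem}

The second is a form of Carlson's classical theorem \cite[\S5.8]{T39}.

\begin{lem}\label{lem-C}
Let $G$ be continuous for $\rIm z\ge0$ and holomorphic for $\rIm z>0$, with $|G(z)|\le C\e^{C|z|}$. If $|G(r)G(-r)|\le C\e^{-\ve r}$ for some $\ve>0$ and all $r\ge1$, then $G\equiv0$.
\end{lem}

The third converts interior data into Cauchy data. It is immediate if $\om$ contains all points of $\Om$ near $\pa\Om$, and it is needed only to cover other shapes of $\om$.

\begin{lem}\label{lem-bd}
Let $u$ solve \eqref{eq-IBVP}, where $F=0$ outside $K\times(0,T)$ for a compact set $K\subset\Om$. If $u=0$ in $\om\times(0,T)$ for a subdomain $\om$ with $\pa\om\supset\pa\Om$, then $\pa_{\bm\nu}u=0$ on $\pa\Om\times(0,T)$.
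\end{lem}

We can now answer Problem \ref{prob-1}.

\begin{thm}\label{thm-1}
Let $f,g\in L^2(\BR^d)$ have compact supports in $\Om$, let $\bm p\ne\bm q$, and let $u$ solve \eqref{eq-IBVP} with \eqref{eq-F1}. If $1/\al\in\BN$, assume $g=0$. If $\al=2$, assume $T>\diam\Om$ and
\begin{equation}\label{eq-in}
(\supp f+\bm p t)\cup(\supp g+\bm q t)\subset\Om,\quad0\le t\le T.
\end{equation}
Then each of the following conditions implies $f=g=0$.

{\rm(a)} $\pa_{\bm\nu}u=0$ on $\pa\Om\times(0,T)$.

{\rm(b)} $u=0$ in $\om\times(0,T)$ for a subdomain $\om\subset\Om$ with $\pa\om\supset\pa\Om$.

{\rm(c)} $\al=1$, and $u=0$ in $\om\times(0,T)$ for some nonempty subdomain $\om\subset\Om$.
\end{thm}

\begin{rem}
Parts (b) and (c) contain \cite[Theorem 2.6]{LHY21}. That theorem concerns profiles in $H_0^1(\Om)$ or $H^2(\Om)\cap H_0^1(\Om)$ with compact support in a ball $B_{\delta_0}\subset\Om$ centered at the origin. It takes $g=0$ for all $\al\le1$, and $\pa\om\supset\pa\Om$ for all $\al\ne1$. For $\al=2$ it further assumes
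\[
T>2\inf_{\bm y\notin\ov\Om}\sup_{\bm x\in\Om}|\bm x-\bm y|,\qquad B_{\delta_0+T\max\{|\bm p|,|\bm q|\}}\subset\Om.
\]
The first condition gives $T>\diam\Om$ by the triangle inequality, and the second gives \eqref{eq-in}.
\end{rem}

The answer to Problem \ref{prob-2} reads as follows.

\begin{thm}\label{thm-2}
Let $h\in L^1(0,\infty)$ vanish for $t>T_0$ and satisfy $\int_0^{T_0}h\,\rd t\ne0$. Let $\bm\rho$ be continuous, and let $f\in L^2(\BR^d)$ satisfy $\supp f+\bm\rho(t)\subset\Om$ for $0\le t\le T_0$. Assume $T>T_0$ if $\al<2$, and $T>T_0+\diam\Om$ if $\al=2$. If $u$ solves \eqref{eq-IBVP} with \eqref{eq-F2} and $\pa_{\bm\nu}u=0$ on $\pa\Om\times(0,T)$, then $f=0$.
\end{thm}

This contains \cite[Theorem 2.8]{LHY21}, where $f,h,\bm\rho$ are smooth and the data are given for all $t>0$. For $\al=2$ no boundary condition is prescribed there. This makes no difference, because the difference of two solutions with the same Cauchy data solves \eqref{eq-IBVP} and has zero normal derivative.

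\section{Proofs of Lemmas \ref{lem-est}--\ref{lem-bd}}\label{sec-lem}

\begin{proof}[Proof of Lemma \ref{lem-est}]
Put $y(t):=\int_\Om(\tri u+F)\,\e^{\bm\xi\cdot\bm x}\,\rd\bm x$ for $0<t<T$, and $y(t):=0$ for $t\ge T$. Then $\|y\|_{L^1(0,\infty)}\le C\e^{\ell(\bm\xi)}$. Since the Cauchy data vanish and $|\bm\xi|^2=s^\al$, Green's formula and \eqref{eq-sol} give
\[
\int_\Om F\,\e^{\bm\xi\cdot\bm x}\,\rd\bm x=y-s^\al\int_\Om u\,\e^{\bm\xi\cdot\bm x}\,\rd\bm x=y-s^\al J^\al y\quad\mbox{in }(0,T).
\]
By \eqref{eq-Lap}, the integral of $\e^{-st}(y-s^\al J^\al y)$ over $(0,\infty)$ is zero. Therefore
\[
\int_0^T\!\!\!\int_\Om F\,\e^{\bm\xi\cdot\bm x-st}\,\rd\bm x\rd t=s^\al\int_T^\infty\e^{-st}J^\al y\,\rd t.
\]
As $s\ge1$, we have $\e^{-st}\le\e^{T-sT}\e^{-t}$ for $t\ge T$. So \eqref{eq-Lap}, applied to $|y|$ with parameter $1$, bounds the right-hand side by $s^\al\e^{T-sT}\|y\|_{L^1(0,\infty)}$.
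\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-C}]
We include the standard argument. It rests on the Phragm\'en--Lindel\"of principle \cite[\S5.6]{T39}: a function holomorphic in a sector of opening $\pi/\gamma$, continuous on its closure, and $O(\exp(|z|^{\gamma'}))$ for some $\gamma'<\gamma$, is bounded by its supremum on the boundary.

The function $W(z):=G(z)\ov{G(-\ov z)}$ is holomorphic of exponential type in the upper half-plane, and $|W(r)|\le M\e^{-\ve|r|}$ on $\BR$ for some $M$. For $k\ge0$ put
\[
W_k(z):=W(z)\exp\left(\f{2\ri\ve}\pi z\log(-\ri z)-\ri kz\right),
\]
with the principal logarithm. The exponential factor has modulus $\e^{\ve|r|}$ at $z=r\in\BR$, and $\exp(kr-\f{2\ve}\pi r\log r)$ at $z=\ri r$, $r>0$. Thus $|W_k|\le M$ on $\BR$, $W_k$ is bounded on the positive imaginary axis, and $W_k=O(\exp(|z|^{3/2}))$. The principle, applied in the two quadrants, shows that $W_k$ is bounded. Applied in the half-plane, it then gives $|W_k|\le M$, that is, $|W_0(z)|\le M\e^{-k\,\rIm z}$. Letting $k\to\infty$, we get $W\equiv0$ and hence $G\equiv0$.
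\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-bd}]
As in \cite{LLY23}, we gain regularity by integrating in time. The functions $u_k:=J^{k\al}u$ lie in $L^1(0,T;H^2(\Om)\cap H_0^1(\Om))$, and \eqref{eq-sol} gives $\tri u_{k+1}=u_k$ in $\Om\setminus K$. By boundary regularity for the Dirichlet Laplacian \cite[\S6.3.2]{E10} and induction, $u_k(\,\cdot\,,t)$ is of class $H^{2k+2}$ near $\pa\Om$ for almost every $t$. For $k>d/4$ it is therefore $C^1$ up to the boundary. Its gradient vanishes in $\om$, and hence on $\pa\Om\subset\ov\om$. Thus $J^{k\al}\pa_{\bm\nu}u=0$, and so $\pa_{\bm\nu}u=0$.
\end{proof}

\section{Proof of Theorem \ref{thm-1}}\label{sec-1}

\subsection{Cases (a) and (b)}

If $\al<2$, we decrease $T$ so that \eqref{eq-in} holds. For every $\al$, the sources then stay in a compact subset of $\Om$, and Lemma \ref{lem-bd} reduces (b) to (a). Assume (a), and define
\[
P(\bm\zeta,\sigma):=(\sigma-\bm q\cdot\bm\zeta)\wh f(\bm\zeta)+(\sigma-\bm p\cdot\bm\zeta)\wh g(\bm\zeta),\quad\bm\zeta\in\BC^d,\ \sigma\in\BC.
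\]

\medskip\noindent{\bf Step 1.} Let $\bm\xi\in\BR^d$, $|\bm\xi|\ge1$ and $s=|\bm\xi|^{2/\al}$, so that $|\bm\xi|\le s$. By \eqref{eq-in} we have $\int_\Om f(\bm x-\bm p t)\,\e^{\bm\xi\cdot\bm x}\,\rd\bm x=\e^{t\bm p\cdot\bm\xi}\wh f(\bm\xi)$. Integration in $t$ gives
\[
(s-\bm p\cdot\bm\xi)\int_0^T\!\!\!\int_\Om f(\bm x-\bm p t)\,\e^{\bm\xi\cdot\bm x-st}\,\rd\bm x\rd t=\wh f(\bm\xi)-\int_\Om f(\bm x-\bm p T)\,\e^{\bm\xi\cdot\bm x-sT}\,\rd\bm x,
\]
and the last integral is $O(\e^{\ell(\bm\xi)-sT})$. The same holds for $g$ and $\bm q$. Multiplying the estimate of Lemma \ref{lem-est} by $|(s-\bm p\cdot\bm\xi)(s-\bm q\cdot\bm\xi)|\le Cs^2$, we obtain
\begin{equation}\label{eq-P}
|P(\bm\xi,s)|\le Cs^4\e^{\ell(\bm\xi)-sT}.
\end{equation}

\medskip\noindent{\bf Step 2.} Fix a unit vector $\bm\theta\in\BR^d$ and set $G(z):=P(z\bm\theta,z^{2/\al})$ for $\rIm z\ge0$. This function is continuous, holomorphic for $\rIm z>0$, and bounded by $C\e^{C|z|}$. For $r\ge1$, we estimate $G(r)$ by \eqref{eq-P}. Since $f$ and $g$ are supported in $\Om$, we also have $|G(-r)|\le Cr^{2/\al}\e^{r\ell(-\bm\theta)}$. Together,
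\[
|G(r)G(-r)|\le Cr^{10/\al}\exp\left(r\,\diam\Om-Tr^{2/\al}\right).
\]
The right-hand side decays exponentially, because either $\al<2$, or $\al=2$ and $T>\diam\Om$. By Lemma \ref{lem-C}, $G\equiv0$ for every $\bm\theta$.

\medskip\noindent{\bf Step 3.} Any $\bm\xi\in\BR^d\setminus\{\bm0\}$ can be written as $z\bm\theta$ with $z=|\bm\xi|$ and, reversing $\bm\theta$, with $z=-|\bm\xi|$. Step 2 therefore gives
\begin{equation}\label{eq-two}
P(\bm\xi,s)=P(\bm\xi,\e^{2\pi\ri/\al}s)=0,\qquad s=|\bm\xi|^{2/\al}.
\end{equation}
If $1/\al\notin\BN$, the affine function $P(\bm\xi,\,\cdot\,)$ has two distinct zeros, so it vanishes identically. Evaluating it at $\bm p\cdot\bm\xi$ and at $\bm q\cdot\bm\xi$ shows that $\wh f(\bm\xi)=\wh g(\bm\xi)=0$ whenever $(\bm p-\bm q)\cdot\bm\xi\ne0$. Hence $f=g=0$.

If $1/\al\in\BN$, then $g=0$, and \eqref{eq-two} reads $(|\bm\xi|^{2/\al}-\bm q\cdot\bm\xi)\wh f(\bm\xi)=0$. The first factor is positive for large $|\bm\xi|$, so $f=0$.\qed

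\subsection{Case (c)}

Here $\al=1$ and $g=0$, and we use the transport operator of \cite{LHY21}. We need the textbook fact that distributional solutions of the homogeneous heat equation are smooth, and real-analytic in $\bm x$ for each $t$ (see \cite[\S4.4]{H90} and \cite[\S2.3.3]{E10}).

Extend $u$ by zero to $t<0$. By \eqref{eq-sol}, $v:=(\pa_t+\bm p\cdot\nb)u$ is an integrable function on $\Om\times(-\infty,T)$ that vanishes for $t<0$. In the sense of distributions,
\[
(\pa_t-\tri)v=(\pa_t+\bm p\cdot\nb)\big(\bm1_{\{t>0\}}f(\bm x-\bm p t)\big)=f(\bm x)\delta(t).
\]
So $v$ is analytic in $\bm x\in\Om$ for $0<t<T$, and it vanishes for $\bm x\in\om$. Since $\Om$ is connected, $v=0$ almost everywhere. The displayed equation gives $f=0$.\qed

\begin{rem}
The restriction to one profile for $\al=1/n$, $n\in\BN$, cannot be removed. Take $0\ne\phi\in C_0^\infty(\Om)$, and $T$ so small that both translates in $w:=\phi(\bm x-\bm p t)-\phi(\bm x-\bm q t)$ stay in a compact subset of $\Om$. The function
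\[
u:=\sum_{j=0}^{n-1}J^{(j+1)\al}\tri^j\pa_tw
\]
vanishes near $\pa\Om$. Telescoping and $J^1\pa_tw=w$ give $u-J^\al\tri u=J^\al(\pa_tw-\tri^nw)$. Thus $u$ solves \eqref{eq-IBVP} with \eqref{eq-F1} for the nonzero profiles $f=-(\tri^n+\bm p\cdot\nb)\phi$ and $g=(\tri^n+\bm q\cdot\nb)\phi$.
\end{rem}

\section{Proof of Theorem \ref{thm-2}}\label{sec-2}

Fix a unit vector $\bm\theta\in\BR^d$. For $\rIm z\ge0$, define
\begin{align}
G(z)&:=\int_0^{T_0}\!\!\!\int_\Om F(\bm x,t)\exp(z^{\al/2}\bm\theta\cdot\bm x-zt)\,\rd\bm x\rd t\nonumber\\
&\phantom{:}=\wh f(z^{\al/2}\bm\theta)\int_0^{T_0}h(t)\exp(z^{\al/2}\bm\theta\cdot\bm\rho(t)-zt)\,\rd t.\label{eq-fac}
\end{align}
Again $G$ is continuous, holomorphic for $\rIm z>0$, and bounded by $C\e^{C|z|}$. For $r\ge1$, we estimate $G(r)$ by Lemma \ref{lem-est} with $\bm\xi=r^{\al/2}\bm\theta$, and $G(-r)$ directly from its definition. This gives
\[
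|G(r)G(-r)|\le Cr^\al\exp\left(c\,r^{\al/2}-(T-T_0)r\right),\qquad c:=\ell(\bm\theta)+\ell\left(\cos\left(\f{\pi\al}2\right)\bm\theta\right).
\]
For $\al=2$ we have $c\le\diam\Om<T-T_0$. So the right-hand side decays exponentially for every $\al\in(0,2]$, and $G\equiv0$ by Lemma \ref{lem-C}. As $z\downarrow0$, the integral in \eqref{eq-fac} tends to $\int_0^{T_0}h\,\rd t\ne0$, uniformly in $\bm\theta$. Hence $\wh f$ vanishes near the origin of $\BR^d$, and $f=0$.\qed

\begin{rem}
For $\al<2$, the argument in Section 5 of the arXiv version of \cite{LHY21} relies on the continuity at $\bm\xi=\bm0$ of a limit that equals
\[
\lim_{T\to\infty}\int_0^{T_0}\e^{-\ri\bm\xi\cdot\bm\rho(t)}h(t)E_{\al,1}(-|\bm\xi|^2(T-t)^\al)\,\rd t.
\]
This limit is $\int_0^{T_0}h\,\rd t$ at $\bm\xi=\bm0$ and zero elsewhere, so that step does not hold as written. The proof above confirms the theorem stated there.
\end{rem}

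\section{Concluding remarks}\label{sec-end}

Apart from the classical case (c), both uniqueness theorems of \cite{LHY21} follow from one integration by parts and Carlson's theorem. The order $\al$ plays two roles. Comparing $Tr^{2/\al}$ with $r\,\diam\Om$ explains why a waiting time appears only for the wave equation. The factor $\e^{2\pi\ri/\al}$ decides whether two profiles can be separated.

Lemma \ref{lem-est} uses constant coefficients and data on the whole boundary. It would be of interest to find an equally direct proof for variable coefficients or for data on a part of the boundary. We have not addressed stability.

\end{document}
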